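\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\parbox[c]{0.85\textwidth}{\textsc{\large #1}

\textbf{Input:} #2\\ \textbf{Goal:} #3}}\end{center}}
\tikzset{vtx/.style={circle,fill=black,inner sep=1.3pt},
 free/.style={-{Stealth[length=2mm]}},
 strand/.style={line width=1.6pt,-{Stealth[length=2.4mm]}},
 lbl/.style={font=\scriptsize}}

\title{A Dichotomy for Congruency-Constrained Cycle-Factors\\ in the Plane and on Surfaces}
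\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"orsch, Kir\'aly, Mendoza-Cadena, Pap, Szab\'o, and Yamaguchi proved that it is NP-complete to decide whether a subcubic graph or digraph has a cycle-factor in which all cycles, or at least one cycle, have a prescribed parity. We determine the complexity of these problems on every surface, under every degree bound, and with parity replaced by an arbitrary nonempty proper set $R$ of residues modulo a fixed integer. For maximum degree at least three, all the problems are NP-complete, with exactly one exception. A cycle-factor of a planar subcubic digraph containing a cycle with length in $R$ can be found in quadratic time when the complement of $R$ is closed under sums of three elements. In particular, all four parity variants are NP-complete for planar subcubic undirected graphs. For planar subcubic digraphs, the two universal variants are NP-complete and the two existential variants are tractable.
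\end{abstract}

\section{Introduction}
A \emph{cycle-factor} of an undirected or directed graph is a spanning subgraph whose components are cycles (directed cycles in the directed case). Matching algorithms find one in polynomial time, but they give little control over the lengths of the individual cycles. H\"orsch, Kir\'aly, Mendoza-Cadena, Pap, Szab\'o, and Yamaguchi~\cite{HKMPSY} showed that even parity is hard to control: whether we ask for all cycles or for one cycle to be odd or even, the problem is $\NP$-complete in graphs of maximum degree three. Their reduction simulates permutations with crossing paths, and it is far from planar. Since planarity often helps with parity questions about matchings and cycles, it is natural to ask which of these problems stay hard in the plane.

We answer this question for all congruency constraints. Throughout the paper, an integer $m\ge2$ and a set $R$ with $\emptyset\ne R\subsetneq\Z_m$ are fixed, and $S\coloneqq\Z_m\setminus R$. An \emph{$R$-cycle} is a cycle whose length modulo $m$ belongs to $R$. We consider two problems, each in the undirected and in the directed case.

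\problemdef{$\forall R$ Cycle-Factor}{A graph.}{Find a cycle-factor all of whose cycles are $R$-cycles.}
\problemdef{$\exists R$ Cycle-Factor}{A graph.}{Find a cycle-factor that has at least one $R$-cycle.}

For $m=2$ these are the variants $\forall$\textsc{Odd}, $\forall$\textsc{Even}, $\exists$\textsc{Odd}, and $\exists$\textsc{Even} of~\cite{HKMPSY}. Hardness statements refer to the decision versions, which belong to $\NP$.

\subsection{Related Work}
\paragraph{Parity constraints.}
The closest work is~\cite{HKMPSY}. Its main result (Theorems~3.1 and~4.1) is the $\NP$-hardness of the four parity variants for subcubic directed and undirected graphs, proved with Barrington's theorem~\cite{Barrington}. Separate reductions there show that $\forall$\textsc{Odd} is hard for planar subcubic graphs of both kinds, and that $\forall$\textsc{Even} is hard for planar digraphs, with vertices of degree up to six. The existential variants are not treated for planar graphs, and neither is $\forall$\textsc{Even} for planar subcubic graphs. As noted in~\cite{HKMPSY}, the universal variants in general digraphs go back to Bang-Jensen and Bessy~\cite{BB}.

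\paragraph{Restricted cycle lengths.}
Hell, Kirkpatrick, Kratochv\'il, and K\v{r}\'i\v{z}~\cite{HKKK} and Manthey~\cite{Manthey} studied cycle-factors with all lengths in a prescribed set, in undirected and directed graphs respectively. Their results give the hardness of \textsc{$\forall R$ Cycle-Factor} in general graphs. If $0\notin R$, hardness for planar subcubic digraphs also follows easily from Plesn\'ik's theorem on Hamiltonian cycles~\cite{Plesnik}. In planar subcubic mixed graphs, cycle-factors are hard to find without any length constraint; see Susukita and Teruyama~\cite{ST}.

\paragraph{Single cycles.}
For $0\notin R$, Hemaspaandra, Spakowski, and Thakur~\cite{HST} proved that detecting an $R$-cycle in a digraph is polynomial if $S+S\subseteq S$ and $\NP$-complete otherwise. Galluccio and Loebl~\cite{GL} gave a polynomial-time test of whether all dicycles of a planar digraph have length $p$ modulo $m$. By our results, the same question about the cycles that occur in cycle-factors is $\mathsf{coNP}$-complete unless $2p\equiv0\pmod m$.

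\paragraph{Height functions.}
Planar bipartite matchings and planar flows can be encoded by integer functions on the faces, which form a distributive lattice; see Thurston~\cite{Thurston}, Khuller, Naor, and Klein~\cite{KNK}, and Propp~\cite{Propp}. Our algorithm uses this encoding, together with Kasteleyn's orientations~\cite{Kasteleyn} and their connection to the parity of dicycles~\cite{VY}.

\subsection{Our Results and Organization}
Call $R$ \emph{exceptional} if $S+S+S\subseteq S$. By Lemma~\ref{lem:exceptional}, this means that for some $d\ge 2$ the $R$-cycles are the cycles of length $\not\equiv0\pmod d$, or, with $d$ even, those of length $\not\equiv d/2\pmod d$. Both parity constraints are exceptional.

\begin{theorem}\label{thm:main}
Fix a closed surface $\Sigma$ and an integer $\Delta\ge3$, and consider either undirected or directed graphs of maximum degree at most $\Delta$ that embed in $\Sigma$. Then \textsc{$\forall R$ Cycle-Factor} and \textsc{$\exists R$ Cycle-Factor} are $\NP$-complete, except in the following case. If the graphs are directed, $\Sigma$ is the sphere, $\Delta=3$, and $R$ is exceptional, then \textsc{$\exists R$ Cycle-Factor} can be solved in $O(n^2)$ time on $n$-vertex inputs.
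\end{theorem}

The problems are trivial for $\Delta\le2$, so the classification is complete. It contains the main result of~\cite{HKMPSY}, and the proof does not use Barrington's theorem. Table~\ref{tab:parity} shows the case $m=2$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
 & $\forall$\textsc{Odd} & $\forall$\textsc{Even} & $\exists$\textsc{Odd} & $\exists$\textsc{Even}\\
\midrule
undirected, planar, $\Delta=3$ & NPC~\cite{HKMPSY} & \textbf{NPC} & \textbf{NPC} & \textbf{NPC}\\
directed, planar, $\Delta=3$ & NPC~\cite{HKMPSY} & \textbf{NPC} & $\boldsymbol{O(n^2)}$ & $\boldsymbol{O(n^2)}$\\
directed, planar, $\Delta=4$ & NPC~\cite{HKMPSY} & \textbf{NPC} & \textbf{NPC} & \textbf{NPC}\\
directed, any other surface, $\Delta=3$ & NPC~\cite{HKMPSY} & \textbf{NPC} & \textbf{NPC} & \textbf{NPC}\\
\bottomrule
\end{tabular}
\caption{The parity variants. NPC means $\NP$-complete. Bold entries are not covered by~\cite{HKMPSY}.}
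\label{tab:parity}
\end{table}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:directed} treats digraphs (Theorems~\ref{thm:directed} and~\ref{thm:algorithm}), and Section~\ref{sec:undirected} treats undirected graphs (Theorem~\ref{thm:undirected}). These three theorems together prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Input graphs have no loops and no parallel edges, and digraphs may have opposite arcs. The arc from $u$ to $v$ is written $uv$, and $A(D)$ is the arc set of a digraph $D$. The \emph{degree} of a vertex in a digraph is the sum of its in-degree and out-degree. A graph is \emph{subcubic} if all degrees are at most three. As in~\cite{HKMPSY}, a cycle-factor is called a \emph{$(1,1)$-factor} in the directed case and a \emph{$2$-factor} in the undirected case, and the problems are named accordingly.

A plane digraph is \emph{bimodal} if the arcs entering each vertex are consecutive in the cyclic order around that vertex. Every plane subcubic digraph is bimodal. When arcs have weights in an abelian group, the weight of a path or cycle is the sum of the weights of its arcs. We identify truth values with $0$ and $1$.

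\begin{lemma}\label{lem:exceptional}
The set $R$ is exceptional if and only if $S=\{\,k\in\Z_m\mid k\equiv c\pmod d\,\}$ for some divisor $d\ge2$ of $m$ and some integer $c$ with $2c\equiv0\pmod d$.
\end{lemma}
\begin{proof}
The ``if'' part is clear. Suppose that $S+S+S\subseteq S$. Then any sum of an odd number of elements of $S$ lies in $S$. In particular, $-y=(2m-1)y\in S$ for $y\in S$, and so $x-y+z\in S$ for all $x,y,z\in S$. Hence $S$ is a coset $c+d\Z_m$ for a divisor $d$ of $m$, and $d\ge2$ because $R\neq\emptyset$. Finally, $3c\in S$ gives $2c\equiv0\pmod d$.
\end{proof}

\section{Directed Problems}\label{sec:directed}
This section proves the following two theorems.

\begin{theorem}\label{thm:directed}
\mbox{}
\begin{enumerate}
\item \textsc{$\forall R$ $(1,1)$-Factor} is $\NP$-hard for planar subcubic digraphs.
\item If $R$ is not exceptional, \textsc{$\exists R$ $(1,1)$-Factor} is $\NP$-hard for planar subcubic digraphs.
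\item \textsc{$\exists R$ $(1,1)$-Factor} is $\NP$-hard for planar digraphs with all in-degrees and out-degrees at most two.
\item \textsc{$\exists R$ $(1,1)$-Factor} is $\NP$-hard for subcubic digraphs that embed both in the torus and in the projective plane, and hence in every closed surface other than the sphere.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:algorithm}
If $R$ is exceptional, \textsc{$\exists R$ $(1,1)$-Factor} can be solved in $O(n^2)$ time for bimodal plane digraphs, and in particular for planar subcubic digraphs.
\end{theorem}

The reductions have two stages. In Section~\ref{sec:networks}, we evaluate monotone formulas by plane networks of gates, assuming that gates with the same label always act together. In Section~\ref{sec:realization}, we enforce this assumption without losing planarity and without creating cycles of unwanted length. Section~\ref{sec:hardness} derives the four statements of Theorem~\ref{thm:directed}, which differ only in how they obtain a negation. The algorithm is in Section~\ref{sec:algorithm}.

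\subsection{From Formulas to Networks}\label{sec:networks}
In this subsection and the next, a residue $s\in\Z_m$ is fixed. All auxiliary cycles will have weight $s$, and each reduction will choose $s$ so that they are harmless.

\paragraph{Networks.}
Let $Y$ be a set of Boolean variables. A \emph{gate} is a plane $4$-cycle whose vertices, the \emph{corners}, are numbered $1,2,3,4$ counterclockwise, and whose edges are directed from the odd corners to the even ones (Figure~\ref{fig:gate}). We call $12$ and $34$ the \emph{on-arcs}, and $14$ and $32$ the \emph{off-arcs}. Each gate has a \emph{label} in $Y$ and a \emph{weight}, which is $s$ or $-s$. This weight is carried by the arc $12$, and the other three arcs have weight $0$.

A \emph{network} $N$ is a connected plane digraph consisting of disjoint gates with empty interiors and of further arcs, called \emph{strands}. Each strand has a weight in $\Z_m$ and goes from an even corner to an odd corner. Each corner is incident to exactly one strand. For an assignment $\phi\colon Y\to\{0,1\}$, let $N(\phi)$ consist of all strands, the on-arcs of the gates with true labels, and the off-arcs of the other gates. Thus $N(\phi)$ is a disjoint union of dicycles.

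\begin{lemma}\label{lem:faces}
Consider a face of a network that is not the interior of a gate. Either it lies to the right of all its boundary arcs, none of which is an off-arc, or it lies to the left of all its boundary arcs, none of which is an on-arc.
\end{lemma}
\begin{proof}
The face to the right of a strand entering an odd corner is also to the right of the on-arc leaving that corner, and of the strand following this on-arc. The same holds on the left with off-arcs. As the network is connected, every face has a single boundary walk.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \sh in {0,4,8}{
 \begin{scope}[xshift=\sh cm]
 \node[vtx] (a\sh) at (0,1.2) {}; \node[vtx] (b\sh) at (0,0) {};
 \node[vtx] (c\sh) at (1.2,0) {}; \node[vtx] (d\sh) at (1.2,1.2) {};
 \node[lbl] at (.2,1) {$1$}; \node[lbl] at (.2,.2) {$2$};
 \node[lbl] at (1,.2) {$3$}; \node[lbl] at (1,1) {$4$};
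 \draw[free,blue] (a\sh)--(b\sh); \draw[free,blue] (c\sh)--(d\sh);
 \draw[free,red,dashed] (a\sh)--(d\sh); \draw[free,red,dashed] (c\sh)--(b\sh);
 \end{scope}}
\draw[strand] (-.5,1.7)--(a0); \draw[strand] (b0)--(-.5,-.5);
\draw[strand] (1.7,-.5)--(c0); \draw[strand] (d0)--(1.7,1.7);
\draw[strand] (3.2,1.2)--(a4); \draw[strand] (d4)--(6,1.2);
\draw[strand] (b4) to[bend right=70] node[lbl,below]{$t$} (c4);
\draw[strand] (7.5,1.7)--(a8); \draw[strand] (b8)--(7.5,-.5);
\draw[strand] (d8) to[bend left=70] node[lbl,right]{$t$} (c8);
\end{tikzpicture}
\caption{A gate $P$ and the loads $P^0_t$ and $P^1_t$. Strands are thick, on-arcs are thin and solid, and off-arcs are dashed.}
\label{fig:gate}
\end{figure}

\paragraph{Relays and Loads.}
A \emph{piece} is defined like a network, except that it is drawn in a disc and some strands start or end at \emph{terminals} on the boundary of the disc. When pieces are joined at terminals, strands are concatenated and their weights are added.

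Let $f$ be a Boolean function on $Y$ and let $d\in\Z_m$. An \emph{$(f,d)$-relay} is a piece $P$ with four terminals $P_1,P_2,P_3,P_4$ in counterclockwise order such that, for every assignment $\phi$:
\begin{itemize}
\item if $f(\phi)=1$, then $P(\phi)$ has a $(P_1,P_2)$-path of weight $d$ and a $(P_3,P_4)$-path of weight $0$;
\item if $f(\phi)=0$, then $P(\phi)$ has a $(P_1,P_4)$-path and a $(P_3,P_2)$-path, both of weight $0$;
\item all other components of $P(\phi)$ are cycles of weight $s$.
\end{itemize}
A gate with label $y$ and weight $\pm s$, together with four strands of weight $0$, is a $(y,\pm s)$-relay.

A \emph{load} is a piece with one entry terminal and one exit terminal. It can be inserted into any strand without losing planarity. Given an $(f,d)$-relay $P$ and $t\in\Z_m$, we obtain a load $P^0_t$ by adding a strand of weight $t$ from $P_2$ to $P_3$, and a load $P^1_t$ by adding such a strand from $P_4$ to $P_3$ instead. Apart from cycles of weight $s$, they contain the following.
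\begin{equation}\label{eq:loads}
\begin{array}{c|l|l}
 & f=0 & f=1\\ \hline
P^0_t & \text{a path of weight $0$, a cycle of weight $t$} & \text{a path of weight $d+t$}\\
P^1_t & \text{a path of weight $t$} & \text{a path of weight $d$, a cycle of weight $t$}
\end{array}
\end{equation}

A \emph{monotone formula} is built from variables with $\wedge$ and $\vee$ of arbitrary fan-in. We evaluate such formulas by series and parallel composition, as in Shannon's switching circuits~\cite{Shannon}. The two compositions need opposite values of $d$, and arithmetic modulo $m$ lets us convert between them.

\begin{lemma}\label{lem:relay}
For a monotone formula $f$ of depth $k$ with $\ell$ occurrences of variables, one can construct an $(f,s)$-relay and an $(f,-s)$-relay, each with at most $m^k\ell$ gates.
\end{lemma}
\begin{proof}
We describe three constructions. The lemma follows from them by induction on $k$, with one change of sign at each level. Relays are drawn as in Figure~\ref{fig:gate}, with terminal $1$ at the upper left.

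\emph{Conjunction.} Let $P$ be an $(f,-s)$-relay and $Q$ an $(f',-s)$-relay. Put $P$ above $Q$, and add a strand $P_2Q_1$ of weight $s$ and a strand $Q_4P_3$ of weight $0$. The terminals are $P_1,Q_2,Q_3,P_4$.

\emph{Disjunction.} Let $P$ be an $(f,s)$-relay and $Q$ an $(f',s)$-relay. Put $P$ to the left of $Q$, and add strands $P_4Q_1$ and $Q_2P_3$ of weight $0$. The terminals are $P_1,P_2,Q_3,Q_4$.

The table lists the resulting paths and the new cycles, with their weights in brackets.
\[
\begin{array}{c|l|l}
(f,f') & \text{conjunction} & \text{disjunction}\\ \hline
(1,1) & P_1P_2Q_1Q_2\ [-s],\quad Q_3Q_4P_3P_4\ [0] & P_1P_2\ [s],\quad Q_3Q_4\ [0],\\
 & & \text{cycle } Q_1Q_2P_3P_4\ [s]\\
(1,0) & P_1P_2Q_1Q_4P_3P_4\ [0],\quad Q_3Q_2\ [0] & P_1P_2\ [s],\quad Q_3Q_2P_3P_4Q_1Q_4\ [0]\\
(0,1) & P_1P_4\ [0],\quad Q_3Q_4P_3P_2Q_1Q_2\ [0] & P_1P_4Q_1Q_2P_3P_2\ [s],\quad Q_3Q_4\ [0]\\
(0,0) & P_1P_4\ [0],\quad Q_3Q_2\ [0], & P_1P_4Q_1Q_4\ [0],\quad Q_3Q_2P_3P_2\ [0]\\
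 & \text{cycle } P_2Q_1Q_4P_3\ [s] &
\end{array}
\]
So we obtain an $(f\wedge f',-s)$-relay and an $(f\vee f',s)$-relay, respectively.

\emph{Change of sign.} Let $P$ be an $(f,s)$-relay. By~\eqref{eq:loads}, the path through $P^0_s$ has weight $2sf$. Insert $m-1$ copies of $P^0_s$ into the strand at $P_1$. This adds $-2sf$ to the path starting at $P_1$, and so it gives an $(f,-s)$-relay.

If $P$ is an $(f,-s)$-relay, the path through $P^1_s$ has weight $s-2sf$. Insert $m-1$ copies of $P^1_s$ into the strand at $P_1$, and increase the weight of that strand by $s$. This adds $2sf$ to the path starting at $P_1$, and so it gives an $(f,s)$-relay. In both cases all new cycles have weight $s$, and the number of gates is multiplied by $m$.
\end{proof}

\subsection{From Networks to $(1,1)$-Factors}\label{sec:realization}
From now on, $Y=\{\,x,\bar x\mid x\in X\,\}$ for a nonempty set $X$, where $x$ and $\bar x$ are independent variables. An assignment $\phi$ to $Y$ is \emph{consistent} if $\phi(\bar x)\ne\phi(x)$ for all $x\in X$. We say that a cycle-factor \emph{represents} $N(\phi)$ if the multiset of its cycle lengths modulo $m$ consists of the weights of the cycles of $N(\phi)$ and some additional copies of $s$.

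\begin{lemma}\label{lem:realization}
Given a network $N$ with $g$ gates, one can construct in polynomial time two plane digraphs $D$ and $D^*$, each with $O(g|Y|)$ vertices, such that:
\begin{enumerate}
\item $D$ is subcubic, and its $(1,1)$-factors are in bijection with the assignments to $Y$;
\item $D^*$ has all in-degrees and out-degrees at most two, and its $(1,1)$-factors are in bijection with the consistent assignments to $Y$.
\end{enumerate}
In both cases, the factor corresponding to $\phi$ represents $N(\phi)$.
\end{lemma}

We prove the lemma in four steps. The idea is to carry the value of each variable along a curve, and to let this curve cross a strand by passing through a gate that has no effect on the strand.

\paragraph{Step 1: Routing the Variables.}
\begin{claim}\label{cl:curves}
There are pairwise disjoint simple closed curves $\Gamma_y$ $(y\in Y)$ with the following properties. The curve $\Gamma_y$ meets exactly the gates labelled $y$. It passes through each of them once, entering and leaving by different arcs, and it crosses strands $O(g)$ times. Moreover, at some place all the curves cross one strand consecutively, with $\Gamma_x$ next to $\Gamma_{\bar x}$ for every $x\in X$.
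\end{claim}
\begin{proof}
Regard the gates as the vertices and the $2g$ strands as the edges of a connected plane multigraph, and take a spanning tree. The boundary $\Gamma$ of a thin neighborhood of this tree, including the gates, is a simple closed curve. It crosses each strand at most twice and runs alongside every arc of every gate. At each gate, modify the part of $\Gamma$ alongside the arc $12$ by the following detour: go closely around the gate across the strands at corners $1$ and $4$, enter the gate by $34$, and leave it by $12$. Now $\Gamma$ is a simple closed curve that passes through every gate once and has $O(g)$ crossings with strands.

Replace $\Gamma$ by $|Y|$ parallel copies $\Gamma_y$, with $\Gamma_x$ next to $\Gamma_{\bar x}$. Narrow each gate, extending its four strands, until only the copy belonging to its label passes through it. Each of the other copies then crosses two of these strands instead of the gate. The last property holds on any of the detours.
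\end{proof}

The curves can be stored as the sequences of arcs they cross, and the proof constructs them in polynomial time.

\paragraph{Step 2: Crossing the Strands.}
Let $P$ be a gate with label $y$ and weight $-s$. We call $P^0_s$ an \emph{idle load}. By~\eqref{eq:loads}, its path has weight $0$ for both values of $y$, and its only possible cycle has weight $s$.

At each crossing of $\Gamma_y$ with a strand, insert an idle load with label $y$. The arc $14$ of its gate faces the left side of the strand, and the arcs $12$ and $34$ face the right side (Figure~\ref{fig:gate}, middle). We can therefore reroute $\Gamma_y$ through $14$ and either one of $12$ and $34$, so that it no longer crosses the strand.

The choice between $12$ and $34$ is arbitrary, except at the place given by the last property of Claim~\ref{cl:curves}. There, for each $x\in X$, two idle loads with labels $x$ and $\bar x$ follow each other along the strand. We use the arc $12$ in the earlier one and the arc $34$ in the later one. Let $e_x$ be the strand between them. Then the arc $34$ of the earlier gate, the strand $e_x$, and the arc $12$ of the later gate are consecutive on a face, and no curve crosses them.

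Let $N'$ be the resulting network. It has $O(g|Y|)$ gates, and $N'(\phi)$ has the same cycle weights as $N(\phi)$, apart from additional copies of $s$. Every curve now meets $N'$ only in gates, and it meets at least two gates.

\paragraph{Step 3: Synchronizing the Gates.}
A \emph{switch digraph} has two kinds of arcs, weighted \emph{strands} and unweighted \emph{free arcs}. Each vertex has degree three. It is either the head of a strand and the tail of two free arcs, or the tail of a strand and the head of two free arcs. Ignoring directions, the free arcs thus form disjoint even cycles, called \emph{switches}. A \emph{state} consists of all strands and one of the two perfect matchings of each switch.

The \emph{expansion} of a switch digraph replaces every strand of weight $w$ by a dipath with $k$ vertices, ends included, where $3\le k\le m+2$ and $k\equiv w\pmod m$. Every $(1,1)$-factor contains these paths, so the $(1,1)$-factors of the expansion correspond exactly to the states. Each vertex lies on exactly one of the paths. Hence the length of a cycle of a factor is congruent to the total weight of its strands.

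If we forget the gate weights, $N'$ is a switch digraph whose switches are the gates. We modify it by two operations (Figure~\ref{fig:operations}). They are weighted plane versions of the arc gadget and of the synchronization gadget in~\cite[Sections~3.4 and~3.2]{HKMPSY}.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{scope}
\foreach \n/\x in {u/0,p/.9,q/1.8,v/2.7} {\node[vtx] (t\n) at (\x,.8) {}; \node[lbl] at (\x,1.1) {$\n$};}
\draw[free] (tu)--(tp); \draw[strand] (tp)--(tq); \draw[free] (tq)--(tv);
\draw[free] (tq) to[bend left=70] (tp);
\node[lbl] at (1.35,-.75) {toll};
\end{scope}
\begin{scope}[xshift=3.8cm]
\foreach \n/\x in {u/0,p/1,q/2,v/3} {\node[vtx] (a\n) at (\x,1.2) {}; \node[lbl] at (\x,1.5) {$\n$};
 \node[vtx] (b\n) at (3-\x,0) {}; \node[lbl] at (3-\x,-.3) {$\n'$};}
\draw[free] (au)--(ap); \draw[strand] (ap)--(aq); \draw[free] (aq)--(av);
\draw[free] (bu)--(bp); \draw[strand] (bp)--(bq); \draw[free] (bq)--(bv);
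\draw[free] (aq)--(bp); \draw[free] (bq)--(ap);
\node[lbl] at (1.5,-.75) {link};
\end{scope}
\begin{scope}[xshift=8.2cm]
\node[vtx] (u) at (0,0) {}; \node[vtx] (v) at (0,1.4) {};
\node[vtx] (uu) at (2,1.4) {}; \node[vtx] (vv) at (2,0) {}; \node[vtx] (z) at (1,.7) {};
\node[lbl] at (-.25,0) {$u$}; \node[lbl] at (-.25,1.4) {$v$};
\node[lbl] at (2.3,1.4) {$u'$}; \node[lbl] at (2.3,0) {$v'$}; \node[lbl] at (1,.4) {$z$};
\draw[free] (u)--(z); \draw[free] (z)--(v); \draw[free] (uu)--(z); \draw[free] (z)--(vv);
\draw[strand] (v)--node[lbl,above]{$e_x$}(uu);
\node[lbl] at (1,-.75) {inverter};
\end{scope}
\begin{scope}[xshift=11.8cm]
\node[vtx] (u) at (0,0) {}; \node[vtx] (v) at (0,1.4) {};
\node[vtx] (uu) at (2,1.4) {}; \node[vtx] (vv) at (2,0) {};
\node[vtx] (za) at (1,.3) {}; \node[vtx] (zb) at (1,1.05) {};
\node[lbl] at (-.25,0) {$u$}; \node[lbl] at (-.25,1.4) {$v$};
\node[lbl] at (2.3,1.4) {$u'$}; \node[lbl] at (2.3,0) {$v'$};
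\node[lbl] at (1,0) {$z_1$}; \node[lbl] at (1.3,.88) {$z_2$};
\draw (u)--(za)--(vv); \draw (v)--(zb)--(uu);
\draw[line width=1.6pt] (za)--(zb); \draw[line width=1.6pt] (v)--node[lbl,above]{$e_x$}(uu);
\node[lbl] at (1,-.75) {undirected inverter};
\end{scope}
\end{tikzpicture}
\caption{The local operations. Thick lines become paths contained in every cycle-factor.}
\label{fig:operations}
\end{figure}

\begin{description}
\item[Toll.] Replace a free arc $uv$ by free arcs $up,qp,qv$ and a strand $pq$ of weight $s$. This subdivides an edge of a switch twice, so the old and new states are in bijection. If the old state contains $uv$, the new one contains the path $(u,p,q,v)$ of weight $s$ instead. Otherwise, it has an additional cycle of weight $s$ on $p$ and $q$.

\item[Link.] Let $uv$ and $u'v'$ be free arcs of different switches. Replace them by free arcs $up$, $qv$, $u'p'$, $q'v'$, $qp'$, $q'p$, a strand $pq$ of weight $s$, and a strand $p'q'$ of weight $0$. Let $W$ and $W'$ be the odd paths that remain of the two switches. They now lie in a single switch
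\[(u,\,p,\,q',\,v',\,W',\,u',\,p',\,q,\,v,\,W,\,u).\]
One of its perfect matchings contains $up,qv,u'p',q'v'$, and the other contains $qp',q'p$. So the new states correspond to the old states containing both or neither of $uv$ and $u'v'$. In the first case, these arcs are replaced by paths of weights $s$ and $0$. In the second case, there is an additional cycle $(p,q,p',q',p)$ of weight $s$.
\end{description}

The gates labelled $y$ cut $\Gamma_y$ into segments. Discard one segment, so that the others join these gates in a path. For each remaining segment, link the two gate arcs at its ends. Since the segments form a path, every link joins two different switches. Each gate arc takes part in at most one link.

By Lemma~\ref{lem:faces}, the two linked arcs are both on-arcs or both off-arcs, and the face containing the segment lies on the same side of both. They therefore run in opposite directions across a thin band along the segment, and the link can be drawn in this band as in Figure~\ref{fig:operations}. The bands are disjoint, so the digraph remains plane. All gates labelled $y$ have now merged into one switch. In one of its two matchings all these gates are on, and in the other they are all off. Thus the states are in bijection with the assignments to $Y$.

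It remains to restore the gate weights. Each gate arc of $N'$ is now represented by a path of weight $0$ or $s$, while its weight in $N'$ is $0$ or $\pm s$. We correct the difference by applying at most $m-1$ tolls to the first free arc of this path. After this, the state for $\phi$ arises from $N'(\phi)$ by replacing each gate arc with a path of the same weight and adding cycles of weight $s$. The expansion $D$ of this switch digraph satisfies the first statement of Lemma~\ref{lem:realization}.

\paragraph{Step 4: Enforcing Consistency.}
To obtain $D^*$, we add an \emph{inverter} for each $x\in X$ before expanding. Write $e_x=vu'$. By Step~2, there are free arcs $uv$ and $u'v'$ such that $uv,e_x,u'v'$ are consecutive on a face. One of the two free arcs is used exactly when $x$ is true, and the other exactly when $\bar x$ is true. Replace them by the paths $(u,z,v)$ and $(u',z,v')$ through a common new vertex $z$, and decrease the weight of $e_x$ by one. This preserves planarity, and $z$ has in-degree and out-degree two.

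Let $W$ and $W'$ be the odd paths that remain of the two switches. Split $z$ into a copy $z^-$ for its entering arcs and a copy $z^+$ for its leaving arcs. The choices for a $(1,1)$-factor on this part are the perfect matchings of the even cycle
\[(u,\,z^-,\,u',\,W',\,v',\,z^+,\,v,\,W,\,u).\]
One of them uses $(u,z,v)$ and not $(u',z,v')$, and the other does the opposite. Hence precisely the consistent assignments survive. In either case $z$ lies on the cycle through $e_x$, which compensates for the change in the weight of $e_x$. This proves the second statement, and with it Lemma~\ref{lem:realization}.\qed

\subsection{$\NP$-hardness (Proof of Theorem~\ref{thm:directed})}\label{sec:hardness}
We reduce from \textsc{3-SAT}, which is $\NP$-complete~\cite{Karp}. Let $\psi$ be a $3$-CNF formula on $X$. Let $\alpha$ be the monotone formula on $Y$ obtained from $\psi$ by replacing each $\neg x$ with $\bar x$, and let
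\[\beta\coloneqq\bigvee_{x\in X}(x\wedge\bar x).\]
The following are equivalent:
\begin{itemize}
\item $\psi$ is satisfiable;
\item some consistent assignment has $\alpha=1$;
\item some assignment has $\alpha=1$ and $\beta=0$.
\end{itemize}
Indeed, an assignment with $\beta=0$ can be made consistent by changing only false variables to true, and $\alpha$ is monotone.

All formulas below have depth at most three, so Lemma~\ref{lem:relay} gives relays of size linear in that of $\psi$. A \emph{ring} with \emph{offset} $c$ is the network obtained by inserting loads into a closed strand of weight $c$. Under any assignment, the paths through the loads join into one \emph{main cycle}, whose weight is $c$ plus the sum of their weights.

\paragraph{The $\forall R$ Case (Statement 1).}
Choose $s\in R$ and $b\in S$. Let $P$ be an $(\alpha,s)$-relay and $Q$ a $(\beta,s)$-relay. Let $N$ be the ring of $P^0_b$ and $Q^1_b$ with offset $-2b$. If $\alpha=0$ or $\beta=1$, then $N(\phi)$ has a cycle of weight $b\notin R$ by~\eqref{eq:loads}. Otherwise, the main cycle has weight $-2b+(s+b)+b=s$, and so do all the other cycles. Hence the digraph $D$ of Lemma~\ref{lem:realization} has a factor consisting of $R$-cycles if and only if $\psi$ is satisfiable.

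\paragraph{The Non-Exceptional $\exists R$ Case (Statement 2).}
Choose $c,s,t\in S$ with $c+s+t\in R$. Let $P$ be an $(\alpha,s)$-relay and $Q$ an $(\alpha\wedge\beta,s)$-relay. Let $N$ be the ring of $P^0_t$ and $m-1$ copies of $Q^0_t$, with offset $c$. Every cycle other than the main cycle has weight $s$ or $t$. The main cycle has weight
\[c+(s+t)\alpha+(m-1)(s+t)\alpha\beta=c+(s+t)\,\alpha(1-\beta).\]
This lies in $R$ exactly when $\alpha=1$ and $\beta=0$. Hence $D$ has a factor with an $R$-cycle if and only if $\psi$ is satisfiable.

\paragraph{The $\exists R$ Case with Degree Four (Statement 3).}
Choose $s\in S$ and $r\in R$. Let $P$ be an $(\alpha,s)$-relay, and let $N$ be the ring of $P^1_r$ with offset $s-r$. If $\alpha=0$, all cycles of $N(\phi)$ have weight $s$. If $\alpha=1$, one of them has weight $r$. Hence the digraph $D^*$ of Lemma~\ref{lem:realization} has a factor with an $R$-cycle if and only if $\psi$ is satisfiable.

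\paragraph{The $\exists R$ Case on Other Surfaces (Statement 4).}
Again choose $s\in S$ and $r\in R$. Take a $(\beta,s)$-relay $Q$, and lead the strands at $Q_2,Q_3,Q_4$ side by side through a small disc $\Omega$. \emph{Twist} them by exchanging the two outer strands inside $\Omega$, so that the three strands cross pairwise there. This exchanges the terminals $Q_2$ and $Q_4$. Also add $-s$ to the strand at $Q_1$.

Apart from the crossings, the result is a $(\neg\beta,-s)$-relay. Its conjunction with an $(\alpha,-s)$-relay is an $(\alpha\wedge\neg\beta,-s)$-relay $P$. Let $N$ be the ring of $P^1_r$ with offset $s-r$. As before, $N(\phi)$ has a cycle with weight in $R$ exactly when $\alpha=1$ and $\beta=0$.

Undoing the twist gives a plane network. Apply Claim~\ref{cl:curves} to this network, treating $\Omega$ as one more vertex when choosing the spanning tree, so that the curves avoid $\Omega$. All modifications in Steps~2 and~3 then take place outside $\Omega$, and we can perform them on $N$ itself. Their effect on states and weights does not depend on the drawing. After expansion we obtain a subcubic digraph $D$ that has a factor with an $R$-cycle if and only if $\psi$ is satisfiable. Its only crossings are those of three pairwise crossing chords of $\Omega$.

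If we add a crosscap to $\Omega$, the three chords can pass through it disjointly. A handle also suffices. Indeed, contracting the outside of $\Omega$ to a point leaves three loops in the cyclic order $abcabc$. This rotation system has two faces, so its Euler characteristic is $1-3+2=0$, and it defines an embedding in the torus. This completes the proof of Theorem~\ref{thm:directed}.\qed

\subsection{The Exceptional Case (Proof of Theorem~\ref{thm:algorithm})}\label{sec:algorithm}
We first solve a weighted problem. Group operations are counted as single steps.

\begin{lemma}\label{lem:nonzero}
Given an $n$-vertex bimodal plane digraph $D$ with arc weights $w$ in an abelian group, one can find in $O(n^2)$ time a $(1,1)$-factor containing a cycle of nonzero weight, or conclude that there is none.
\end{lemma}

\begin{proof}
As $D$ has $O(n)$ arcs, bipartite matching finds a $(1,1)$-factor in $O(n^2)$ time if there is one. We may assume that there is one and, by treating the components separately, that $D$ is connected. We show that it suffices to inspect $O(n)$ particular factors.

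Let $\Phi$ be the set of faces. Let $\lambda(a)$ and $\rho(a)$ be the faces to the left and to the right of an arc $a$. For $h\colon\Phi\to\Z$, put $\partial h(a)\coloneqq h(\lambda(a))-h(\rho(a))$. At each vertex $v$, there are exactly two angles between an entering and a leaving arc. We can name their faces $\lambda(v)$ and $\rho(v)$ so that, by telescoping,
\[\sum_{a\text{ enters }v}\partial h(a)=\sum_{a\text{ leaves }v}\partial h(a)=h(\lambda(v))-h(\rho(v)).\]
Call $h$ a \emph{height function} if
\begin{equation}\label{eq:height}
\partial h(a)\ge0\quad(a\in A(D)),\qquad h(\lambda(v))-h(\rho(v))=1\quad(v\in V(D)).
\end{equation}
In this case $\partial h$ is the characteristic vector of a $(1,1)$-factor $F_h$. Every $(1,1)$-factor arises in this way: let $h(f)$ be the number of its counterclockwise cycles enclosing $f$ minus the number of its clockwise cycles enclosing $f$.

The constraints~\eqref{eq:height} bound differences of two values, so they are preserved by pointwise minima and maxima. For a face $f$, there are only finitely many height functions with $h(f)=0$, because the dual graph is connected. Among them there is thus a pointwise least one $h_f^-$ and a pointwise greatest one $h_f^+$. We call the $2|\Phi|$ corresponding factors \emph{extremal}.

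The extremal factors can be computed in $O(n)$ time each. Fix a height function $h_0$. Form a digraph on $\Phi$ with an arc from $\lambda(a)$ to $\rho(a)$ of length $\partial h_0(a)\in\{0,1\}$ for each $a\in A(D)$, and with arcs of length $0$ in both directions between $\lambda(v)$ and $\rho(v)$ for each vertex $v$. Then $h_0+k$ is a height function exactly when $k$ increases along each of these arcs by at most its length. Hence, up to additive constants, $h^+_f-h_0$ is the distance from $f$, and $h_0-h_f^-$ is the distance to $f$. Both are found by breadth-first search with lengths $0$ and $1$.

It remains to prove that if all cycles of all extremal factors have weight zero, then the same holds for every factor. Define
\[\mu(f)\coloneqq\sum_{a:\,\lambda(a)=f}w(a)-\sum_{a:\,\rho(a)=f}w(a)\quad(f\in\Phi),\qquad \mu(K)\coloneqq\sum_{f\in K}\mu(f)\quad(K\subseteq\Phi).\]
The \emph{components} of a set $U\subseteq\Phi$ are those of the subgraph it induces in the dual graph. We call $U$ \emph{balanced} if $\mu(K)=0$ for each of its components $K$.

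\begin{claim}\label{cl:levels}
All cycles of $F_h$ have weight zero if and only if the sets $\{h\ge t\}$ and $\{h\le t\}$ are balanced for all $t\in\Z$.
\end{claim}
\begin{proof}
Let $C$ be a cycle of $F_h$. No other arc of $F_h$ meets $C$. Therefore the faces to the left of the arcs of $C$ have a common height $t$ and lie in one component of $\{h=t\}$. Likewise, those to the right lie in one component of $\{h=t-1\}$.

Let $K$ be a component of a set $\{h\ge t\}$. An arc with exactly one side in $K$ belongs to $F_h$ and has $K$ on its left. By the preceding paragraph, these arcs form a union of cycles of $F_h$, and $\mu(K)$ is the sum of the weights of these cycles. For a component of $\{h\le t\}$, the same holds with the opposite sign. This proves the ``only if'' part.

Conversely, among the cycles of $F_h$ of nonzero weight, choose $C$ with inclusion-wise minimal interior. Suppose that $C$ is counterclockwise, and let $t$ be the height on its left. The component $K$ of $\{h\ge t\}$ containing the faces to the left of $C$ lies inside $C$. The cycles bounding $K$ other than $C$ lie strictly inside $C$, so they have weight zero. Thus $\mu(K)=w(C)\ne0$. If $C$ is clockwise, use $\{h\le t-1\}$ instead.
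\end{proof}

\begin{claim}\label{cl:principal}
If $\{h_f^-\ge0\}$ is balanced for every face $f$, then $\{h\ge t\}$ is balanced for every height function $h$ and every $t\in\Z$.
\end{claim}
\begin{proof}
Write $f\preceq f'$ if $h(f)\le h(f')$ for all height functions $h$. This is a preorder on $\Phi$, and every set $\{h\ge t\}$ is an up-set of it. For an equivalence class $Z$ of the preorder and $f\in Z$, the up-set generated by $Z$ is $U_Z=\{h_f^-\ge0\}$, which is balanced by assumption.

We show by induction on $|U_Z|$ that $\mu(K\cap Z)=0$ for every component $K$ of every up-set $U$. Summing over all classes $Z$ then proves the claim.

If $Z$ is disjoint from $U$, there is nothing to show. Otherwise $U_Z\subseteq U$, and each component of $U_Z$ is either contained in $K$ or disjoint from $K$. So it suffices to consider $U=U_Z$. Every class $Z'\ne Z$ contained in $U_Z$ satisfies $U_{Z'}\subsetneq U_Z$, and hence $\mu(K\cap Z')=0$ by induction. It follows that $\mu(K\cap Z)=\mu(K)=0$.
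\end{proof}

By the same argument with the order reversed, if all sets $\{h_f^+\le0\}$ are balanced, then so are all sets $\{h\le t\}$. Now suppose that the extremal factors have only cycles of weight zero. By Claim~\ref{cl:levels}, all sets $\{h_f^-\ge0\}$ and $\{h_f^+\le0\}$ are balanced. Hence all sets $\{h\ge t\}$ and $\{h\le t\}$ are balanced. By Claim~\ref{cl:levels} again, every factor has only cycles of weight zero. This proves Lemma~\ref{lem:nonzero}.
\end{proof}

To handle the residue $d/2$, we use the following classical result.

\begin{theorem}[Kasteleyn~\cite{Kasteleyn}; see~{\cite[Section~8.3]{LP}}]\label{thm:kasteleyn}
Every plane graph $H$ has an orientation with the following property. If $C$ is an even cycle and $H-V(C)$ has a perfect matching, then an odd number of edges of $C$ are oriented forward in either traversal of $C$. Such an orientation can be found in $O(|V(H)|^2)$ time.
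\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Let $D$ be the input, and take $d$ and $c$ from Lemma~\ref{lem:exceptional}. Let $H$ be the undirected graph with vertices $v^-,v^+$ and an edge $v^-v^+$ for each $v\in V(D)$, and with an edge $u^+v^-$ for each $uv\in A(D)$. Since $D$ is bimodal, $H$ is plane. Orient $H$ by Theorem~\ref{thm:kasteleyn}, and let $\kappa(uv)$ be the number of edges of the path $(u^+,v^-,v^+)$ that are oriented forward.

A dicycle $C$ of $D$ corresponds to an even cycle of $H$, and the vertices outside that cycle are matched by the edges $v^-v^+$. So the sum of $\kappa$ over $C$ is odd. Define $w(a)\coloneqq1+c\,\kappa(a)\in\Z_d$. As $2c\equiv0\pmod d$, we have $w(C)\equiv|A(C)|-c\pmod d$. Thus the $R$-cycles are exactly the dicycles of nonzero weight, and Lemma~\ref{lem:nonzero} applies.
\end{proof}

\section{Undirected Problems}\label{sec:undirected}
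In undirected graphs, the inverter needs no vertex of degree four, and so no exception arises.

\begin{theorem}\label{thm:undirected}
\textsc{$\forall R$ $2$-Factor} and \textsc{$\exists R$ $2$-Factor} are $\NP$-hard for planar subcubic undirected graphs.
\end{theorem}

\begin{proof}
Consider the underlying graph of the expansion of a switch digraph. Every edge of an expanded strand has an end of degree two, so it belongs to every $2$-factor. The other edges of a $2$-factor form a perfect matching of each switch. Hence the $2$-factors are exactly the underlying graphs of the $(1,1)$-factors. For the $\forall R$ case, we can therefore use the underlying graph of the digraph $D$ from the proof of Theorem~\ref{thm:directed}, Statement~1.

For the $\exists R$ case, take the underlying graph of the digraph $D^*$ from Statement~3. Its vertices of degree four are the vertices $z$ of the inverters, whose neighbors occur in the cyclic order $u,v,u',v'$. Replace each $z$ by a path on $m+1$ vertices, with one end $z_1$ adjacent to $u$ and $v'$ and the other end $z_2$ adjacent to $v$ and $u'$ (Figure~\ref{fig:operations}). The resulting graph $G$ is planar and subcubic.

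Every $2$-factor of $G$ contains the expanded strands and the new paths. With $W$ and $W'$ as in Step~4, its remaining edges form a perfect matching of the even cycle
\[(u,\,z_1,\,v',\,W',\,u',\,z_2,\,v,\,W,\,u)\]
for each inverter. One of the two matchings gives the path $(u,z_1,\dots,z_2,v)$, and the other gives $(u',z_2,\dots,z_1,v')$. These correspond to the two possibilities $(u,z,v)$ and $(u',z,v')$ in $D^*$, with $m$ more vertices. So the $2$-factors of $G$ and the $(1,1)$-factors of $D^*$ are in a bijection that preserves cycle lengths modulo $m$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:undirected}, ``subcubic'' cannot in general be replaced by ``$3$-regular'' unless $\mathsf P=\NP$. For planar $3$-regular graphs, $\forall$\textsc{Even} is equivalent to $3$-edge-colorability and is polynomial-time solvable; see~\cite[Remark~3.13]{HKMPSY}.
\end{remark}

\begin{remark}
All our reductions turn a $3$-CNF formula of size $\ell$ into a graph with $O(\ell^2)$ vertices. Under the Exponential Time Hypothesis, \textsc{3-SAT} cannot be solved in time $2^{o(\ell)}$~\cite{IPZ}. Under this hypothesis, none of the $\NP$-complete cases of Theorem~\ref{thm:main} can therefore be solved in time $2^{o(\sqrt n)}$.
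\end{remark}

\end{document}
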